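\documentclass[10pt]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\slN}{\mathfrak{sl}(N)}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Foam}{Foam}
\DeclareMathOperator{\KR}{KR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}

\title{On mutation and equivariant $\slN$ link homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
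We prove that in characteristic $2$, the equivariant $\slN$ chain complex of a link is invariant under component-preserving mutation for every $N$, as Jaeger predicted. Over an arbitrary field, we show that mutation changes each normalized $\slN$ Rasmussen invariant by less than $1$, and that it preserves the one associated to the root $0$ of $X^N-X$. Both results come from an equivariant form of Wang's operator $\nabla$ for four-ended tangles.
\end{abstract}

\section{Introduction}\label{sec:intro}

The effect of Conway mutation on Khovanov homology depends on the coefficients. Suppose that a ball meets an oriented link $L$ in a tangle $T$ with four endpoints. A \textit{mutant} of $L$ is obtained by rotating the ball through a half-turn that exchanges the endpoints in pairs. If incoming endpoints are exchanged with outgoing ones, then the orientation of all of $T$ is also reversed. The mutation is \textit{component-preserving} if each endpoint lies on the same component of $L$ as its image, which is automatic for knots. Wehrli \cite{Weh03} found mutant links with different rational Khovanov homology. In contrast, Bloom \cite{Blo} and Wehrli \cite{Weh10} proved that component-preserving mutation does not change Khovanov homology over $\Z/2$.

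In this paper, we prove the corresponding statement for $\slN$ link homology \cite{KR}, for every $N\ge 2$. We work with the equivariant theory \cite{Kra,RW}, from which the unreduced, reduced, and deformed theories are obtained by specialization. For a commutative ring $R$, it assigns to $L$ a bigraded chain complex $C_N(L;R)$ of free modules over $R[a_1,\ldots,a_N]$. A basepoint on $L$ defines an operator $X$ on this complex that satisfies $P(X)=0$, where
\[
P(X)=X^N+a_1X^{N-1}+\cdots+a_N.
\]
Setting all $a_i$ to zero and taking homology gives unreduced $\slN$ link homology $\KR_N(L;R)$.

\begin{thm}\label{thm:main}
Let $N\ge2$, let $R$ be a commutative ring of characteristic $2$, and let $L,L'$ be oriented links that differ by a component-preserving mutation.
\begin{enumerate}
\item \emph{The equivariant complex is mutation invariant}: there is a bigraded homotopy equivalence
\[
C_N(L;R)\simeq C_N(L';R)
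\]
over $R[a_1,\ldots,a_N]$. Given a basepoint outside the ball, it may be chosen to be an equivalence over $R[a_1,\ldots,a_N,X]/P(X)$.
\item \emph{Unreduced $\slN$ link homology and its deformations are mutation invariant}: there is a bigraded isomorphism $\KR_N(L;R)\cong\KR_N(L';R)$. For any choice of values of the $a_i$ in $R$, the resulting filtered complexes of $L$ and $L'$ are filtered homotopy equivalent.
\end{enumerate}
\end{thm}

This confirms a prediction that Jaeger made in 2011 \cite[section 1]{Jae}. To our knowledge, it was previously known only for $N=2$. It follows that every concordance invariant extracted from $C_N(K;\Z/2)$ is preserved by mutation. For example, none of them distinguishes the Conway knot, which is not slice \cite{Pic}, from its slice mutant.

\begin{rem}
The hypothesis on components cannot be dropped. As in \cite{Weh03}, the split union of two trefoils is a mutant of the split union of their connected sum with an unknot. Over $(\Z/2)[X]/X^N$, the complex of the trefoil is the direct sum of a free module of rank one and the cone of $NX^{N-1}$, up to shifts (see \cite[Remark 1.2]{Wan}). For odd $N$, the unreduced homologies of the two links over $\Z/2$ therefore have dimensions $(3N-2)^2$ and $N(9N-8)$, which are different.
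\end{rem}

The method also applies to concordance invariants over an arbitrary field $\kk$. Let $A=\kk[a_1,\ldots,a_N,X]/P(X)$, where $\deg a_i=2i$ and $\deg X=2$. Let $h$ be a variable of positive even degree. A \textit{specialization of order $n$} is a map $\psi\colon A\to\kk[h]$ of graded $\kk$-algebras for which $\psi(P'(X))$ is a nonzero multiple of $h^n$. For a knot $K$, let $j_\psi(K)$ be the least quantum degree of a homogeneous nontorsion class in the homology of $C_N(K;\kk)\otimes_A\kk[h]$, and set
\[
s_\psi(K)=\frac{j_\psi(K)-j_\psi(\text{unknot})}{2N-2}.
\]
A monic polynomial $p=X^N+p_1X^{N-1}+\cdots+p_N$ with a simple root $\alpha$ gives a specialization of order $N-1$, by $a_i\mapsto p_ih^i$ and $X\mapsto\alpha h$. For separable complex polynomials, the resulting numbers $s_\psi$ are, up to sign, the slice-torus invariants of Lewark and Lobb \cite{LL}. The case $p=X^N-1$ gives $s_N/(2N-2)$, where $s_N$ is the invariant of Lobb and Wu \cite{Lob,Wu}.

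\begin{thm}\label{thm:s}
Let $\kk$ be any field, and let $\psi$ be a specialization of order $n$. If $K$ and $K'$ are knots that differ by a mutation, then
\[
|s_\psi(K)-s_\psi(K')|\le 1-\frac1n.
\]
In particular, $|s_N(K)-s_N(K')|\le 2(N-2)$, and the invariant associated to the root $0$ of $X^N-X$ is preserved by mutation.
\end{thm}

For the last assertion, one uses the specialization of order $1$ that sends $a_{N-1}$ to $-h$ and the other generators to zero. By comparison, mutation can change the slice genus by an arbitrary amount \cite{KL}.

\begin{rem}
For $N\ge3$, we do not determine whether $s_N(K)$ and $s_N(K')$ are always equal in characteristic zero. We also make no claim about the invariance of unreduced homology outside characteristic $2$.
\end{rem}

Our starting point is the operator $\nabla$ of Wang \cite{Wan}, which generalizes an operator of Shumakovitch \cite{Shu}. It differentiates with respect to all of the dots on a foam at once, so it generates the translation of all dots by a common amount. It is defined on $\slN$ link homology when $N=0$ in the coefficient ring, and Wang uses it to move a basepoint from one component to another.

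We use translation to move the four endpoints of a tangle. Let $x_1,x_2$ be the dots at the incoming endpoints, and let $y_1,y_2$ be the dots at the outgoing endpoints. They satisfy $x_1+x_2=y_1+y_2$, so in characteristic $2$, exchanging them in pairs is the same as translating all four by the difference of two of them. To make use of this for every $N$, we let $\nabla$ act nontrivially on the last two coefficients of $P$. The resulting operator exists in every characteristic and integrates to an action by translations. Tangle complexes live in a category $\cA$ generated by two webs, and we prove the following (see Propositions~\ref{prop:structure} and~\ref{prop:rho}).

\begin{prop}\label{prop:intro}
The category $\cA$ is a polynomial extension $\cB\otimes\kk[x_1,a_1,\ldots,a_{N-2}]$ of a category $\cB$ that depends on $N$ only through its grading. Each mutation acts on $\cA$ by changing the signs of some generators of $\cB$, and then substituting $x_1-\delta$ for $x_1$. Here $\delta$ is the difference between $x_1$ and the dot with which it is exchanged.
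\end{prop}

In these coordinates, $\nabla$ is $\partial/\partial x_1$. For a component-preserving mutation, $\delta$ is null-homotopic on the complex of the link, and we show that the translation then has no effect on the homotopy type. Only the signs remain. They vanish in characteristic $2$, which proves Theorem~\ref{thm:main} in section~\ref{sec:proof}. In section~\ref{sec:concordance}, we bound their effect in general.

\vspace{10pt}

We describe the closest earlier work, and what we take from it.
\begin{itemize}
\item Wehrli's proof for $N=2$ \cite{Weh10}, which builds on a strategy of Bar-Natan, combines a derivative with respect to dots with the homotopies that slide a dot along a strand. Our proof uses the same two ingredients.
\item Jaeger \cite{Jae} proved that for odd $N$, reduced rational $\slN$ link homology is invariant under those component-preserving mutations that require no reversal of orientation. We use his braid form for tangles and his reduction to two webs. Proposition~\ref{prop:cone} is a version of his criterion for the invariance of a mapping cone.
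\item The category $\cB$ is the one that Kotelskiy, Watson, and Zibrowius \cite{KWZ19} use for $N=2$. They classify complexes over it and deduce that mutation preserves Rasmussen's invariant over every field, which is the case $N=2$ of Theorem~\ref{thm:s}. We use their classification in section~\ref{sec:concordance}. They have since proved that reduced Khovanov homology over any field is invariant under component-preserving mutation \cite{KWZ26}.
\end{itemize}

\begin{rem}
Qi, Robert, Sussan, and Wagner \cite{QRSW} extend Wang's operator to the equivariant theory by translating all of the roots of $P$. Our extension is different. It fixes $a_1,\ldots,a_{N-2}$, and it is defined in terms of the four endpoints.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

In section~\ref{subsec:foams}, we recall the foams and evaluation formula of Robert and Wagner \cite{RW}. An exposition appears in \cite[section 2]{Wan}, and foams between webs with endpoints are treated in \cite{QR,ETW}. We fix notation for four-ended webs in section~\ref{subsec:four}, review the complex of a tangle in section~\ref{subsec:complex}, and put mutations in a standard position in section~\ref{subsec:mutation}.

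Throughout, $N\ge2$ and $\kk$ is a field. We write $P(X)=\prod_{i=1}^N(X-X_i)$, so that $\Lambda=\kk[a_1,\ldots,a_N]$ is the ring of symmetric polynomials in $X_1,\ldots,X_N$. Then $A=\Lambda[X]/P(X)$ is the polynomial ring $\kk[X,a_1,\ldots,a_{N-1}]$. The notation $\Hom$ refers to morphisms of all quantum degrees. Differentials, isomorphisms, and homotopy equivalences have quantum degree zero, and all complexes are bounded.

\subsection{Foams and their evaluation}\label{subsec:foams}

By a \textit{web}, we mean an $\slN$ MOY graph. Each facet $f$ of a foam has a label $\ell(f)$ and is decorated by a symmetric polynomial $p_f$ in $\ell(f)$ variables. A \textit{dot} on a facet labeled $1$ multiplies its decoration by the variable. A coloring $c$ assigns to $f$ a subset $c(f)\subset\{1,\ldots,N\}$ of size $\ell(f)$, so that at each binding, the subset of the thickest facet is the disjoint union of the other two. The evaluation of a closed foam is
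\begin{equation}\label{eq:eval}
\langle F\rangle=\sum_c(-1)^{s(F,c)}\frac{\prod_fp_f(X_{c(f)})}{\prod_{i<j}(X_i-X_j)^{\chi(F_{ij})/2}}\in\Lambda,
\qquad
s(F,c)=\sum_i i\,\frac{\chi(F_i)}2+\sum_{i<j}\theta^+_{ij}.
\end{equation}
Here $F_i$ is the closed surface formed by the facets whose color contains $i$, and $F_{ij}$ is formed by those whose color contains exactly one of $i$ and $j$. The intersection $F_i\cap F_j$ is a compact oriented surface. Each of its boundary circles is positive or negative according to the cyclic order of the facets along it, and $\theta^\pm_{ij}$ counts the circles of each kind. The cyclic order is determined by the orientations of the binding and of the ambient space.

Webs in a disc with fixed endpoints are the objects of a graded $\Lambda$-linear category. A morphism is a linear combination of foams, and it is declared to be zero if every way of completing it to a combination of closed foams has evaluation zero. We adjoin finite direct sums and grading shifts. The \textit{state space} of a closed web $\Gamma$ is $\Hom(\emptyset,\Gamma)$. Bending foams identifies $\Hom(\Gamma_0,\Gamma_1)$, up to a shift, with the state space of the closed web obtained by gluing $\Gamma_1$ to the mirror of $\Gamma_0$.

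We use the following results of \cite[section 3]{RW}. State spaces are free over $\Lambda$, with graded rank given by the MOY evaluation. The relations of MOY calculus lift to local isomorphisms given by integral combinations of foams, so the theory commutes with change of coefficients. For circles and digons, these isomorphisms are given by decorated cups.

We spell out the relations that we need. Let $B_i$ be the web on several upward strands labeled $1$ in which strands $i$ and $i+1$ merge into an edge labeled $2$ and then split again. Then
\begin{equation}\label{eq:MOY}
B_iB_i\cong[2]B_i,\qquad B_iB_{i-1}B_i\oplus B_{i-1}\cong B_{i-1}B_iB_{i-1}\oplus B_i,
\end{equation}
where $[m]\Gamma$ is a direct sum of $m$ shifted copies of $\Gamma$. A circle labeled $1$ may be removed at the cost of a factor $[N]$. Closing up the right strand of $B_1$ gives $[N-1]$ copies of a single strand.

\subsection{Webs with four endpoints}\label{subsec:four}

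Let $\Foam_N$ be the category just described for a disc with four endpoints labeled $1$, where the two at the bottom are incoming and the two at the top are outgoing. A dot next to an endpoint defines an endomorphism of degree $2$ of each object. It is \textit{central}, meaning that it commutes with all morphisms. We denote these dots, and also the endpoints themselves, by $x_1,x_2$ at the bottom and $y_1,y_2$ at the top, numbered from left to right. In any coloring, the colors entering the disc are the colors leaving it, so \eqref{eq:eval} gives $x_1+x_2=y_1+y_2$. We define central elements
\[
u=x_1-y_1=y_2-x_2,\qquad v=x_1-y_2=y_1-x_2,\qquad w=\frac{P(x_1)-P(x_2)}{x_1-x_2},
\]
where the last quotient is taken in the polynomial ring $\Lambda[x_1,x_2]$. Note that $u+v=x_1-x_2$.

Let $I$ be the web consisting of two vertical strands, and let $B=B_1$. The zip and unzip foams $z\colon I\to B$ and $z'\colon B\to I$ have degree $1$. After changing the sign of $z'$ if necessary, they satisfy the standard relations \cite{QR,RW}
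\begin{equation}\label{eq:zip}
z'z=v\in\End(I),\qquad zz'=v\in\End(B).
\end{equation}

\subsection{The complex of a tangle}\label{subsec:complex}

Up to shifts, the complex of a positive crossing is $z'\colon B\to I$, and that of a negative crossing is $z\colon I\to B$. The complex $C(T)$ of a tangle diagram is formed by gluing these together into a cube of resolutions. For a link diagram, applying the state space functor gives $C_N(L;\kk)$. Its homotopy type is a link invariant, and the equivalences for Reidemeister moves are local \cite{QR,RW,ETW}.

A dot at a basepoint makes $C_N(L;\kk)$ a complex of $A$-modules. Its homotopy type over $A$ depends only on the link and the marked component. The chain groups are finitely generated and free over $\Lambda$, so they have depth $N$ and are therefore free over the polynomial ring $A$ as well.

The next lemma is standard (compare \cite[Lemma 5.16]{Ras}).

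\begin{lem}\label{lem:slide}
Dots at two points on the same component of a tangle diagram are homotopic. The homotopy is a sum of foams supported near the crossings.
\end{lem}
\begin{proof}
It suffices to treat a single crossing. Its strands join $x_1$ to $y_2$ and $x_2$ to $y_1$, so the difference of the dots on either strand is $\pm v$. By \eqref{eq:zip}, whichever of $z,z'$ is not the differential is a null-homotopy of $v$.
\end{proof}

\subsection{Mutation}\label{subsec:mutation}

The three half-turns are the nontrivial elements of a normal subgroup of the mapping class group of the four-punctured sphere, and each is determined by how it permutes the punctures. We may therefore choose coordinates on the ball in which the incoming endpoints of $T$ are at the bottom. By \cite[Lemma 3.4]{Jae}, the tangle then has a diagram in \textit{braid form}. This means that it is obtained from an upward braid by closing up all but the first two strands, around the right side.

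Consider the following operations on the disc and on the oriented objects in it. The last column defines an element $\delta$, the difference between $x_1$ and the dot with which it is exchanged.
\[
\begin{array}{l|l|l}
\text{operation }\rho&\text{endpoints}&\delta\\\hline
\text{reflect in the horizontal axis, reverse orientations}&x_1\leftrightarrow y_1,\ x_2\leftrightarrow y_2&u\\
\text{rotate by $\pi$, reverse orientations}&x_1\leftrightarrow y_2,\ x_2\leftrightarrow y_1&v\\
\text{reflect in the vertical axis}&x_1\leftrightarrow x_2,\ y_1\leftrightarrow y_2&u+v
\end{array}
\]
Mutation does not change the signs of the crossings of $T$. The mutated tangle thus has the diagram $\rho(T)$ obtained by applying one of these operations to the projection of $T$ and retaining the sign of each crossing.

\section{The operator $\nabla$}\label{sec:operator}

In this section, we show that the complex of a four-ended tangle is built from $I$ and $B$, and we compute the morphisms between these two webs. We then construct $\nabla$ and the translations that it generates.

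\begin{df}
Let $\cA$ be the full subcategory of $\Foam_N$ whose objects are the finite direct sums of shifts of $I$ and $B$.

For $r\ge1$, let $\cB_r$ be the graded additive $\kk$-linear category generated by two objects $I,B$ and by morphisms
\[
z\colon I\to B,\qquad z'\colon B\to I,\qquad w\colon I\to I,\qquad u\colon B\to B
\]
of degrees $1,1,2r,2$, subject to the relations
\[
zw=0,\qquad wz'=0,\qquad uz=0,\qquad z'u=0.
\]
We regard $u,v,w$ as central elements of $\cB_r$ by setting $u=0$ and $v=z'z$ on $I$, and $w=0$ and $v=zz'$ on $B$.
\end{df}

We abbreviate $\cB=\cB_{N-1}$ and $x=x_1$, and we let $S=\kk[x,a_1,\ldots,a_{N-2}]$.

\begin{prop}\label{prop:structure}
Sending each generator to the morphism with the same name defines an isomorphism of graded categories $\cB\otimes_\kk S\to\cA$.
\end{prop}
\begin{proof}
We first claim that
\begin{align*}
\End(I)&=\Lambda[x_1,x_2]/(P(x_1),P(x_2)),\\
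\Hom(I,B)&=\Lambda[x_1,x_2]/(P(x_1),w)\cdot z,\\
\Hom(B,I)&=\Lambda[x_1,x_2]/(P(x_1),w)\cdot z',\\
\End(B)&=\Lambda[x_1,x_2,y_1]/(P(x_1),w,uv).
\end{align*}
The relations can be checked one coloring at a time in \eqref{eq:eval}. Each dot evaluates to a root of $P$. If the source or target is $B$, then $x_1$ and $x_2$ evaluate to different roots, so $w$ evaluates to zero. Finally, $y_1$ evaluates to the same root as $x_1$ or $x_2$, so $uv$ evaluates to zero.

The left-hand sides are the state spaces of a pair of circles, of a theta web (twice), and of a circle labeled $2$ with two digons inserted. By the circle and digon relations, they are free over $\Lambda$ of ranks $N^2$, $N(N-1)$, and $2N(N-1)$. They are spanned by decorated versions of the identity, zip, and unzip foams. A decoration of the facet labeled $2$ equals the corresponding symmetric polynomial in $x_1,x_2$, again by \eqref{eq:eval}. Each right-hand side therefore surjects onto the left-hand side. Since it is free over $\Lambda$ of the same rank, the claim follows.

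Now we change variables. The polynomial $P(x_1)-a_N$ does not involve $a_N$, and the polynomial $w-a_{N-1}$ involves neither $a_{N-1}$ nor $a_N$. Hence $\Lambda[x_1,x_2]/P(x_1)$ is a polynomial ring over $S$ in the two variables $x_1-x_2$ and $w$. In this ring, $P(x_2)=-(x_1-x_2)w$. We have $x_1-x_2=u+v$, and $u=0$ on $I$, so
\begin{equation}\label{eq:homs}
\begin{aligned}
\End(I)&=S[v,w]/(vw),&\qquad \Hom(I,B)&=S[v]\cdot z,\\
\End(B)&=S[u,v]/(uv),&\qquad \Hom(B,I)&=S[v]\cdot z'.
\end{aligned}
\end{equation}
Composition is determined by \eqref{eq:zip}. The relations of $\cB$ hold, and the nonzero paths in $\cB$ are sent to the monomial $S$-bases of these four modules.
\end{proof}

The following lemma is the foam version of a reduction in \cite{Jae}. The induction is the usual one for closed braids \cite{Ras,Wu}.

\begin{lem}\label{lem:reduce}
If $T$ is in braid form, then $C(T)$ is isomorphic to a complex over $\cA$.
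\end{lem}
\begin{proof}
By \eqref{eq:homs}, the morphisms between $I$ and $B$ are spanned by the two identities and by morphisms of positive degree. Idempotents therefore split in $\cA$. So it suffices to show that each resolution of $T$ is a direct summand of an object of $\cA$. We ignore shifts.

We claim that a word in $B_1,\ldots,B_i$ is a summand of a sum of such words in which $B_i$ occurs at most once. Consider the subword between two consecutive occurrences of $B_i$. By induction on $i$, we may assume that it contains $B_{i-1}$ at most once. Since $B_i$ commutes with $B_j$ for $j<i-1$, we obtain a subword $B_iB_i$ or $B_iB_{i-1}B_i$. By \eqref{eq:MOY}, each of these is a summand of a sum of words with a single $B_i$. Repeating this proves the claim.

A resolution of $T$ is the partial closure of a word on $m$ strands. If $m>2$, we may assume that $B_{m-1}$ occurs at most once. The last strand then closes up to a circle or a digon, and removing it leaves a sum of partial closures of words on $m-1$ strands. When $m=2$, the claim leaves only $I$ and $B$.
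\end{proof}

By Proposition~\ref{prop:structure}, a morphism $f$ of $\cA$ can be written uniquely as a polynomial $f(x)$ whose coefficients are morphisms of $\cB\otimes\kk[a_1,\ldots,a_{N-2}]$.

\begin{df}
Define operators $\nabla^{(i)}$ on the morphisms of $\cA$ by
\[
f(x+t)=\sum_{i\ge0}t^i\,\nabla^{(i)}f,
\]
where $t$ is an indeterminate, and let $\nabla=\nabla^{(1)}$. For $\delta\in\{u,v,u+v\}$, define the \textit{translation} $\tau_\delta$ and the \textit{difference quotient} $\nabla_\delta$ by
\[
\tau_\delta f=f(x-\delta),\qquad \nabla_\delta f=\sum_{i\ge1}(-\delta)^{i-1}\nabla^{(i)}f.
\]
\end{df}

Because $\delta$ is a central element of $\cB$ of degree $2$, the translation $\tau_\delta$ is a graded automorphism of $\cA$. It fixes the objects of $\cA$ and the morphisms of $\cB$.

\begin{rem}
The operator $\nabla$ obeys the Leibniz rule, annihilates $z$ and $z'$, and sends each of the four dots to the identity, just as the operator of \cite{Wan} does. It is not $\Lambda$-linear in general. Differentiating $w$ and $P(x_1)$ shows that $(\nabla a_{N-1})X+\nabla a_N$ is the remainder of $-P'(X)$ on division by $(X-x_1)(X-x_2)$. Modulo the ideal $(a_1,\ldots,a_N)$, we have $P'(X)=NX^{N-1}$. So if $N=0$ in $\kk$, then $\nabla$ preserves this ideal, and it induces Wang's operator on the quotient.
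\end{rem}

\begin{lem}\label{lem:leibniz}
For composable morphisms $f,g$ of $\cA$,
\[
f-\tau_\delta f=\delta\,\nabla_\delta f,\qquad \nabla_\delta(fg)=(\nabla_\delta f)g+(\tau_\delta f)(\nabla_\delta g).
\]
\end{lem}
\begin{proof}
The first identity is immediate. The second does not follow from the first, because $\delta$ may be a zero divisor. Instead, we start from the identity of polynomials in $t$
\[
\frac{f(x)g(x)-f(x-t)g(x-t)}{t}=\frac{f(x)-f(x-t)}t\,g(x)+f(x-t)\,\frac{g(x)-g(x-t)}t,
\]
and we substitute the central element $\delta$ for $t$.
\end{proof}

\begin{prop}\label{prop:cone}
Let $C$ be a complex over $\cA$. Then the mapping cone of $\delta$ acting on $C$ is isomorphic to the mapping cone of $\delta$ acting on $\tau_\delta C$.
\end{prop}
\begin{proof}
Let $d$ be the differential of $C$, and put $d'=\tau_\delta d$ and $e=\nabla_\delta d$. Since $d^2=0$, Lemma~\ref{lem:leibniz} gives $d=d'+\delta e$ and $ed+d'e=0$. Therefore
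\[
\begin{pmatrix}1&0\\e&1\end{pmatrix}\begin{pmatrix}d&\delta\\0&-d\end{pmatrix}
=\begin{pmatrix}d&\delta\\ed&\delta e-d\end{pmatrix}
=\begin{pmatrix}d'&\delta\\0&-d'\end{pmatrix}\begin{pmatrix}1&0\\e&1\end{pmatrix}.
\]
The map $e$ raises homological degree by $1$ and lowers quantum degree by $2$. So the unitriangular matrix preserves both gradings of the cones, and it is the required isomorphism.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\rho$ be one of the three operations of section~\ref{subsec:mutation}, and let $\delta$ be the associated central element. By a \textit{sign automorphism} of $\cB_r$, we mean one that fixes the objects, fixes $w$, and multiplies each of $z,z',u$ by a sign. A sign automorphism of $\cB$ extends $S$-linearly to $\cA$. Together with Proposition~\ref{prop:structure}, the next result proves Proposition~\ref{prop:intro}.

\begin{prop}\label{prop:rho}
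The operation $\rho$ induces a $\Lambda$-linear automorphism of $\Foam_N$ for which $C(\rho(T))\cong\rho\,C(T)$. Its restriction to $\cA$ is $\tau_\delta\circ\sigma$ for some sign automorphism $\sigma$.
\end{prop}
\begin{proof}
We apply $\rho$ to a foam level by level, carrying decorations along. The only part of \eqref{eq:eval} that is sensitive to a reflection or to a reversal of orientations is the sign. In characteristic $2$, it follows at once that $\rho$ is well-defined on $\Foam_N$.

In general, $\rho$ either preserves all cyclic orders, and hence the evaluation, or it reverses them all. In the second case, $\theta^+_{ij}$ is replaced by $\theta_{ij}^-$. The sum $\theta^+_{ij}+\theta^-_{ij}$ is the number of boundary circles of the oriented surface $F_i\cap F_j$, so it has the parity of $\chi(F_i\cap F_j)$. Thus the term of each coloring is multiplied by $(-1)^{\nu(F)}$, where
\[
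\nu(F)=\sum_{i<j}\chi(F_i\cap F_j)=\sum_{\Delta}(-1)^{\dim\Delta}\binom{\ell(\Delta)}2.
\]
The last sum is over the open cells of a triangulation of $F$, and $\ell(\Delta)$ is the largest label of a facet whose closure contains $\Delta$. This sum does not depend on the coloring. It also makes sense for webs and for foams with boundary, and it satisfies inclusion-exclusion. In this case, we send a foam $F\colon\Gamma_0\to\Gamma_1$ to $(-1)^{\nu(F)-\nu(\Gamma_0)}$ times its image under $\rho$. This assignment respects composition. It changes the evaluation of any completion of a linear combination of foams by an overall sign, so it is well-defined on $\Foam_N$.

The resolutions of $\rho(T)$ are the images of those of $T$. The edge maps of $C(\rho(T))$ and $\rho\,C(T)$ agree up to a sign that depends only on the crossing, so these complexes are isomorphic.

Finally, $\rho$ fixes $I$ and $B$ and multiplies $z$ and $z'$ by signs. It permutes the four dots as in the table of section~\ref{subsec:mutation}, so $\rho(u)=\pm u$. On $I$, we have $x_i=y_i$ and $w$ is symmetric in $x_1,x_2$, so $\rho(w)=w$. Thus $\rho$ restricts to a sign automorphism $\sigma$ of $\cB$. It also fixes $a_1,\ldots,a_{N-2}$ and sends $x$ to $x-\delta$. By Proposition~\ref{prop:structure}, it agrees with $\tau_\delta\circ\sigma$ on $\cA$.
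\end{proof}

\begin{lem}\label{lem:cancel}
Let $M,M'$ be complexes of finitely generated graded free $A$-modules, and let $\Sigma$ be a shift of the bigrading that changes homological degree. If $M\oplus\Sigma M\simeq M'\oplus\Sigma M'$, then $M\simeq M'$.
\end{lem}
\begin{proof}
After removing contractible summands, we may assume that $M$ and $M'$ are \textit{minimal}, meaning that the entries of their differentials have positive degree. A homotopy equivalence of minimal complexes is an isomorphism. Endomorphism rings in bidegree zero are finite-dimensional over $\kk$ and idempotents split, so the Krull--Schmidt theorem applies. The group generated by $\Sigma$ acts freely on the isomorphism classes of indecomposable complexes. The free abelian group on these classes is therefore a free $\Z[\Sigma^{\pm1}]$-module, and multiplication by $1+\Sigma$ is injective on it.
\end{proof}

Now fix a diagram $T_{\mathrm{out}}\cup T$ of $L$, where $T$ is in braid form, so that $T_{\mathrm{out}}\cup\rho(T)$ is a diagram of $L'$. Fix a basepoint on $T_{\mathrm{out}}$, possibly one of its endpoints. Gluing to $C(T_{\mathrm{out}})$ and taking state spaces defines an additive functor $\cG$ from $\Foam_N$ to complexes of finitely generated graded free $A$-modules. We extend $\cG$ to complexes by forming total complexes. By Lemma~\ref{lem:reduce}, we may choose a complex $C$ over $\cA$ that is isomorphic to $C(T)$. Then $C_N(L;\kk)\cong\cG(C)$.

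\begin{prop}\label{prop:signs}
Suppose that the mutation is component-preserving, and let $\sigma$ be as in Proposition~\ref{prop:rho}. Then there is a homotopy equivalence over $A$
\[
C_N(L';\kk)\simeq\cG(\sigma C).
\]
If $L$ is a knot, then $u$ and $v$ are both null-homotopic over $A$ on $\cG(C)$ and on $\cG(\sigma C)$.
\end{prop}
\begin{proof}
An arc of $T$ joins $x_1$ to $y_1$ or to $y_2$. Let $\delta_{\mathrm{in}}$ be $u$ in the first case and $v$ in the second. By Lemma~\ref{lem:slide}, $\delta_{\mathrm{in}}$ is null-homotopic on $C$. The automorphisms $\sigma$ and $\tau_\delta$ preserve $u$ and $v$ up to sign, so $\delta_{\mathrm{in}}$ is also null-homotopic on $\sigma C$ and on $\tau_\delta\sigma C$.

Define $\delta_{\mathrm{out}}\in\{u,v\}$ in the same way using $T_{\mathrm{out}}$. It has a null-homotopy supported outside the disc, so it is null-homotopic on $\cG(C')$ for every complex $C'$. All of these homotopies are combinations of foams that commute with the dot at the basepoint, so they are $A$-linear.

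If $\delta_{\mathrm{in}}\ne\delta_{\mathrm{out}}$, as happens for a knot, then $u$ and $v$ are both null-homotopic on each of $\cG(C)$, $\cG(\sigma C)$, and $\cG(\tau_\delta\sigma C)$. If $\delta_{\mathrm{in}}=\delta_{\mathrm{out}}$, then the component of $L$ through $x_1$ contains just one other endpoint. The mutation must exchange $x_1$ with that endpoint, so $\delta=\delta_{\mathrm{in}}$. In either case, $\delta$ is null-homotopic on all three complexes.

The cone of a null-homotopic map is the direct sum of its target and a shift of its source. Applying Proposition~\ref{prop:cone} to $\sigma C$ and then applying $\cG$, we obtain
\[
\cG(\sigma C)\oplus\Sigma\,\cG(\sigma C)\simeq\cG(\tau_\delta\sigma C)\oplus\Sigma\,\cG(\tau_\delta\sigma C),
\]
where $\Sigma$ lowers homological degree by $1$ and raises quantum degree by $2$. By Lemma~\ref{lem:cancel}, $\cG(\sigma C)\simeq\cG(\tau_\delta\sigma C)$. By Proposition~\ref{prop:rho}, the latter complex is isomorphic to $C_N(L';\kk)$.
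\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\leavevmode
\begin{enumerate}
\item Take $\kk=\Z/2$. Then $\sigma$ is the identity, so Proposition~\ref{prop:signs} gives $C_N(L';\Z/2)\simeq C_N(L;\Z/2)$ over $A$. Tensoring with $R$ over $\Z/2$ gives the result.
\item The equivalence and its homotopies are homogeneous and linear over $R[a_1,\ldots,a_N]$. They remain bigraded when every $a_i$ is set to zero, and they become filtered when the $a_i$ are given arbitrary values in $R$.\qedhere
\end{enumerate}
\end{proof}

\section{Concordance invariants over an arbitrary field}\label{sec:concordance}

Proposition~\ref{prop:signs} holds over every field, so to prove Theorem~\ref{thm:s} we must compare $C$ with $\sigma C$. We first do this for complexes over $\cB_r$, where a classification is available. We then lift the comparison, at the cost of a factor of $h^{n-1}$.

Up to the sign of the quantum grading, $\cB_1$ is the category studied in \cite{KWZ19}. Call a path of positive length a \textit{loop power} if it is a power of $u$ or of $w$, and a \textit{zigzag} if it is a word in $z$ and $z'$. An \textit{arc} is a complex whose summands, each a shift of $I$ or $B$, are arranged along a line. The differential has one component between each pair of neighbors, pointing in either direction, and these components are alternately loop powers and zigzags. A \textit{closed curve} is defined in the same way with the summands arranged around a circle. In addition, every summand is tensored with a fixed finite-dimensional vector space, and one component of the differential is twisted by an automorphism of that space.

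\begin{thm}[{\cite[section 5]{KWZ19}}]\label{thm:KWZ}
Over any field, every bigraded complex over $\cB_1$ is homotopy equivalent to a direct sum of arcs and closed curves.
\end{thm}

\begin{lem}\label{lem:local}
Let $E$ be a complex over $\cB_r$, and let $\sigma$ be a sign automorphism. There is a chain map $E\to\sigma E$ of bidegree zero that becomes a homotopy equivalence when $w$ is inverted.
\end{lem}
\begin{proof}
We may assume that $E$ is minimal and indecomposable. It suffices to show that either $E\cong\sigma E$, or some power of $w$ is null-homotopic on $E$. Indeed, in the second case $E$ and $\sigma E$ both become contractible when $w$ is inverted, and we take the zero map.

Suppose first that $r=1$. By Theorem~\ref{thm:KWZ} and minimality, $E$ is isomorphic to an arc or a closed curve. For an arc, the signs introduced by $\sigma$ can be removed by rescaling the summands one at a time along the line. In a closed curve, every summand $I$ meets exactly one component of the differential of the form $w^i$. Choose $m$ larger than all of these exponents. Reverse each such component and give it the label $w^{m-i}$, inverting its automorphism if it has one. Positive powers of $w$ compose to zero with zigzags, so this defines a null-homotopy of $w^m$.

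For general $r$, embed $\cB_r$ in $\cB_1$ by $w\mapsto w^r$, and let $E_1$ be the image of $E$. Counting occurrences of $w$ gives a $\Z/r$-grading on the morphisms of $\cB_1$, whose degree zero part is $\cB_r$. Write $f_0$ for the degree zero part of a morphism $f$. The differentials of $E_1$ and $\sigma E_1$ lie in $\cB_r$, so $f\mapsto f_0$ takes chain maps to chain maps and homotopies to homotopies.

The entries of $f-f_0$ have positive quantum degree, and the chain endomorphisms of $E_1$ of bidegree zero with this property form a nilpotent ideal. Modulo this ideal, the ring of chain endomorphisms of $E_1$ of bidegree zero is a quotient of that of $E$, which is local. So $E_1$ is minimal and indecomposable, and the case $r=1$ applies to it. If $f\colon E_1\to\sigma E_1$ is an isomorphism, then so is $f_0\colon E\to\sigma E$, since the two agree modulo entries of positive degree. If $f$ is a null-homotopy of $w^{rm}$ on $E_1$, then $f_0$ is a null-homotopy of $w^m$ on $E$.
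\end{proof}

Now let $L=K$ be a knot with mutant $K'$, and keep the notation $C,\cG,\sigma$ of section~\ref{sec:proof}. We place the basepoint at the endpoint $x_1$, so that $X$ acts as $x$. Then $\cG$ is $S$-linear, and $A$ is the polynomial ring $S[b]$, where $b=P'(x)$.

Let $\psi$ be a specialization with $\psi(b)=\gamma h^n$, where $\gamma\in\kk$ is nonzero, and write $\deg h=2r$. Then $rn=N-1$. The number $j_\psi(K)$ is defined because the ranks over $A$ of the chain groups have alternating sum $\pm1$, the value of the reduced $\slN$ polynomial at $q=1$.

Restricting $\psi$ to $S$, we form the category
\[
\cQ=\big(\cA\otimes_S\kk[h]\big)/(w-\gamma h^n).
\]
By \eqref{eq:homs}, its morphisms are
\begin{equation}\label{eq:Q}
\begin{aligned}
\End(I)&=\kk[v,h]/(vh^n),&\qquad\Hom(I,B)&=\kk[v,h]/(h^n)\cdot z,\\
\End(B)&=\kk[u,v,h]/(uv,h^n),&\qquad\Hom(B,I)&=\kk[v,h]/(h^n)\cdot z'.
\end{aligned}
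\end{equation}
The automorphism $\sigma$ is $S$-linear and fixes $w$, so it descends to $\cQ$. We continue to write $C$ and $\sigma C$ for the images of these complexes over $\cQ$. The formula
\[
\overline\cG(\Gamma)=\big(\cG(\Gamma)\otimes_S\kk[h]\big)/(w-\gamma h^n)
\]
defines a $\kk[h]$-linear functor from $\cQ$ to complexes of graded $\kk[h]$-modules.

\begin{lem}\label{lem:Q}
There are isomorphisms of bigraded $\kk[h]$-modules
\[
H\big(C_N(K;\kk)\otimes_A\kk[h]\big)\cong H\big(\overline\cG(C)\big),\qquad
H\big(C_N(K';\kk)\otimes_A\kk[h]\big)\cong H\big(\overline\cG(\sigma C)\big).
\]
\end{lem}
\begin{proof}
Let $M$ be either $\cG(C)\otimes_S\kk[h]$ or $\cG(\sigma C)\otimes_S\kk[h]$. It is a complex of free $\kk[h,b]$-modules. Put $\eta=\gamma h^n$. By Proposition~\ref{prop:signs}, we must show that $M/(b-\eta)M$ and $M/(w-\eta)M$ have isomorphic homology.

The polynomial $w-P'(x_1)$ is divisible by $x_1-x_2=u+v$, and this has two consequences. First, $w$ and $b$ are homotopic on $M$ by Proposition~\ref{prop:signs}, so $\Cone(w-\eta)\cong\Cone(b-\eta)$. Second, $w(w-b)=0$ because $w(u+v)=0$, and therefore
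\[
(w-\eta)(w-b+\eta)=\eta(b-\eta).
\]
The right-hand side is a nonzero element of $\kk[h,b]$, so both $w-\eta$ and $b-\eta$ are injective on $M$. The cone of each is thus quasi-isomorphic to its cokernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:s}]
Replacing $h^n$ by $h$ in each relation of \eqref{eq:Q} gives a quotient of $\cQ$. This quotient is $\cB_r$, with $h$ in the role of $w$. Let $\pi\colon\cQ\to\cB_r$ be the quotient functor, which commutes with $\sigma$. Its kernel is generated by $vh$ in $\End(I)$, and by $h$ in the other three spaces. So the kernel of $\pi$ is annihilated by $h^{n-1}$.

Let $f\colon\pi C\to\sigma\pi C$ be the chain map of Lemma~\ref{lem:local}. Lift its entries to obtain a map $\tilde f\colon C\to\sigma C$ over $\cQ$ of bidegree zero. The entries of $\sigma(d)\tilde f-\tilde fd$ lie in the kernel of $\pi$, so
\[
g=h^{n-1}\tilde f\colon C\to\sigma C
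\]
is a chain map, of quantum degree $2r(n-1)$. When $h$ is inverted, $\pi$ becomes an isomorphism and $f$ becomes a homotopy equivalence. Hence $g$ also becomes invertible up to homotopy.

The map on homology induced by $\overline\cG(g)$ is therefore an isomorphism after inverting $h$, so it takes nontorsion classes to nontorsion classes. By Lemma~\ref{lem:Q},
\[
j_\psi(K')\le j_\psi(K)+2r(n-1).
\]
The same holds with $K$ and $K'$ exchanged, since $K$ is a mutant of $K'$. Dividing by $2N-2=2rn$ gives the theorem.
\end{proof}

\end{document}
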